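\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\essinf}{\mathop{\rm ess \, inf}\limits}
\newcommand{\esssup}{\mathop{\rm ess \, sup}\limits}
\newcommand{\mes}{\mathop{\rm mes}\nolimits}
\newcommand{\diver}{\mathop{\rm div}\nolimits}

\title[A short proof of Kon'kov's blow-up theorem]{A short proof of Kon'kov's blow-up theorem for quasilinear second-order elliptic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a vector field with $C_1 |\zeta|^p \le \zeta A (x, \zeta)$ and $|A (x, \zeta)| \le C_2 |\zeta|^{p-1}$, where $p > 1$, and let $p - 1 \le \alpha \le p$. Kon'kov found a blow-up condition and a priori estimates for non-negative solutions of
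$$
	\diver A (x, D u) + b (x) |D u|^\alpha \ge q (x) g (u)
$$
that vanish on the boundary of an unbounded open set. We give a short proof of these results in their full generality. Apart from the basic calculus of Sobolev functions, it needs only the Sobolev inequality in $W_1^1 ({\mathbb R}^n)$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\Omega \subset {\mathbb R}^n$, $n \ge 2$, is open and unbounded, that $p > 1$, and that $A : \Omega \times {\mathbb R}^n \to {\mathbb R}^n$ obeys the bounds
$$
	C_1 |\zeta|^p \le \zeta A (x, \zeta),
	\quad
	|A (x, \zeta)| \le C_2 |\zeta|^{p-1}
$$
for almost every $x \in \Omega$ and every $\zeta \in {\mathbb R}^n$, where $C_1$ and $C_2$ are positive constants.

The open ball with center $z$ and radius $r$ is written $B_r^z$. We set $B_r = B_r^0$, $S_r = \partial B_r$, $\Omega_{r_1, r_2} = \{ x \in \Omega : r_1 < |x| < r_2 \}$, and $v_+ = \max \{ v, 0 \}$. The subscript $loc$ indicates that a function lies in the corresponding space on every set $B_r \cap \Omega$.

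This note concerns the problem
\begin{equation}
	\diver A (x, D u) + b (x) |D u|^\alpha \ge q (x) g (u)
	\quad \mbox{in } \Omega,
	\qquad
	u |_{\partial \Omega} = 0.
	\label{1.1}
\end{equation}
Here $p - 1 \le \alpha \le p$, the coefficients $b, q \in L_{\infty, loc} (\Omega)$ are non-negative, and $g \in C ([0, \infty))$ is positive on $(0, \infty)$. By a solution we always mean a non-negative function $u \in W_{p, loc}^1 (\Omega) \cap L_{\infty, loc} (\Omega)$ with $A (x, D u) \in L_{p / (p - 1), loc} (\Omega)$ such that
\begin{equation}
	\int_\Omega
	\bigl(
		A (x, D u) D \varphi - b (x) |D u|^\alpha \varphi + q (x) g (u) \varphi
	\bigr)
	\, dx
	\le 0
	\label{1.2}
\end{equation}
whenever $0 \le \varphi \in C_0^\infty (\Omega)$, and such that $\chi u$ lies in the closure of $C_0^\infty (\Omega)$ in $W_p^1 (\Omega)$ whenever $\chi \in C_0^\infty ({\mathbb R}^n)$. The last requirement expresses the boundary condition.

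The study of blow-up, that is, of the absence of non-trivial solutions, goes back to Keller~\cite{Keller} and Osserman~\cite{Osserman}. For power nonlinearities, see~\cite{KL, MP}. Gradient terms are treated in~\cite{FPR} by comparison with barriers, which requires more of $A$ than the two bounds above. Julin~\cite{Julin} and Sirakov and Sobral~\cite{SS} obtained the Keller--Osserman condition for linear operators with measurable coefficients from differential inequalities for level sets. Kon'kov dealt with problem~\eqref{1.1} for $\alpha = p - 1$ in~\cite{K13} and for the whole range $p - 1 \le \alpha \le p$ in~\cite{K15}.

Our purpose is to simplify the proof of the theorems of~\cite{K15}; we know of no other proof of them in this generality. The argument in~\cite{K15} consists of seventeen lemmas. It uses a Kato-type inequality, Moser's iteration, and a density estimate to bound the increments of the maximum of $u$ over spheres, with separate bounds for a small and for a large gradient term. These bounds are then summed through several partitions and alternatives.

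We keep the plan of~\cite{K15}, namely a maximum principle, a local estimate, and a summation, but each stage is now a single lemma. Two changes make this possible. First, we test the inequality with an exponential of the part of $u$ lying above a cone. This gives one local estimate for gradient terms of any size, without Moser's iteration. Second, we measure the growth of $u$ by one weighted primitive, which increases by a controlled amount at every step, so that the summation telescopes.

The individual devices are known. Subtracting a Lipschitz function in place of multiplying by a cut-off appears, for instance, in~\cite{CCV}. Exponential test functions are the usual way to absorb gradient terms~\cite{BMP, LU}. The differential inequality for $\int (w - k)_+ \, dx$ is the form of De Giorgi's method found in~\cite{HS} and~\cite[Ch.~2, Lemma~5.1]{LU}. The maximum principle is proved by the classical argument of~\cite[Theorem~8.1]{GT}, as it is in~\cite{K15}.

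As in~\cite{K15}, we fix $r_0 > 0$ and suppose that $\Omega$ meets every sphere $S_r$ with $r > r_0$. For such $r$, let $M (r; u)$ be the essential supremum of the trace of $u$ on $S_r \cap \Omega$. For $\theta > 1$, $\sigma > 1$, $t > 0$, and $r > r_0$, set
$$
	g_\theta (t) = \inf_{(t / \theta, \theta t)} g,
	\quad
	q_\sigma (r) = \essinf_{\Omega_{r / \sigma, \sigma r}} q,
	\quad
	b_\sigma (r) = \esssup_{\Omega_{r / \sigma, \sigma r}} b,
$$
and
\begin{equation}
	f_\sigma (r)
	=
	\frac{q_\sigma (r)}{1 + r \, q_\sigma^{(\alpha - p + 1) / \alpha} (r) \, b_\sigma^{(p - 1) / \alpha} (r)}.
	\label{1.3}
\end{equation}

\section{Main Results}

Fix $\theta > 1$ and $\sigma > 1$. The three theorems below are Theorems~2.1--2.3 of~\cite{K15}. The first is the blow-up theorem.

\begin{theorem}\label{t2.1}
Suppose that
\begin{equation}
	\int_1^\infty (g_\theta (t) t)^{- 1 / p} \, dt < \infty,
	\quad
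	\int_1^\infty g_\theta^{- 1 / \alpha} (t) \, dt < \infty,
	\label{2.1}
\end{equation}
and
\begin{equation}
	\int_{r_0}^\infty (r f_\sigma (r))^{1 / (p - 1)} \, dr = \infty.
	\label{2.2}
\end{equation}
Then every solution of~\eqref{1.1} vanishes almost everywhere in $\Omega$.
\end{theorem}

\begin{example}
Take $g (t) = t^\lambda$, and let $q$ be comparable to $|x|^l$ and $b \le b_0 |x|^k$ near infinity. For large $r$, the integrand in~\eqref{2.2} is at least a positive multiple of $\min \{ r^{(l + 1) / (p - 1)}, r^{(l - k) / \alpha} \}$. Hence Theorem~\ref{t2.1} applies if $\lambda > \alpha$ and $l \ge \max \{ - p, k - \alpha \}$. The sharpness of these conditions is discussed in~\cite[Example~2.1]{K15}.
\end{example}

To state the a priori estimates, we write
$$
	F (t_1, t_2)
	=
	\left( \int_{t_1}^{t_2} (g_\theta (t) t)^{- 1 / p} \, dt \right)^{p / (p - 1)}
	+
	\int_{t_1}^{t_2} g_\theta^{- 1 / \alpha} (t) \, dt,
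$$
$F_\infty (t) = F (1, t)$, and $F_0 (t) = F (t, \infty)$. In the next two theorems, $C$ is a positive constant determined by $n$, $p$, $\alpha$, $\theta$, $\sigma$, $C_1$, and $C_2$.

\begin{theorem}\label{t2.2}
Suppose that~\eqref{2.2} holds and at least one of the integrals in~\eqref{2.1} diverges. Then, for every solution $u \not\equiv 0$ of~\eqref{1.1} and all large $r$,
$$
	M (r; u)
	\ge
	F_\infty^{- 1}
	\left( C \int_{r_0}^r (\xi f_\sigma (\xi))^{1 / (p - 1)} \, d\xi \right).
$$
\end{theorem}

\begin{theorem}\label{t2.3}
Suppose that~\eqref{2.1} holds and~\eqref{2.2} fails. Then, for every solution $u$ of~\eqref{1.1} and all large $r$,
$$
	M (r; u)
	\le
	F_0^{- 1}
	\left( C \int_r^\infty (\xi f_\sigma (\xi))^{1 / (p - 1)} \, d\xi \right),
$$
with the convention $F_0^{- 1} (0) = \infty$.
\end{theorem}

\section{Proof of Theorems~\ref{t2.1}--\ref{t2.3}}\label{s3}

From now on, $u$ is a solution of~\eqref{1.1} extended by zero to ${\mathbb R}^n$, and $M (r) = M (r; u)$. The differential inequality enters only through the following two lemmas, which are proved in Section~\ref{s4}.

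\begin{lemma}\label{l3.1}
For every $r > r_0$ we have $M (r) = \esssup\nolimits_{B_r} u$. In particular, $M$ is non-decreasing.
\end{lemma}

\begin{lemma}\label{l3.2}
Let $r > r_0$, $t = M (r)$, $0 < \rho < r$, and $0 < d < t$. If $M (r + \rho) \le t + d$, then
$$
	\essinf_{\Omega_{r - \rho, r + \rho}} q
	\,
	\min_{[t - d, t + d]} g
	\le
	C
	\left(
		\frac{d^{p - 1}}{\rho^p}
		+
		\frac{d^\alpha}{\rho^\alpha}
		\esssup_{\Omega_{r - \rho, r + \rho}} b
	\right),
$$
where $C$ is determined by $n$, $p$, $\alpha$, $C_1$, and $C_2$.
\end{lemma}

Put $\Phi (r) = (r f_\sigma (r))^{1 / (p - 1)}$. Dropping either term in the denominator of~\eqref{1.3}, we see that
\begin{equation}
	\Phi^{p - 1} (r) \le r q_\sigma (r),
	\quad
	b_\sigma (r) \Phi^\alpha (r) \le q_\sigma (r).
	\label{3.1}
\end{equation}
In particular, $\Phi$ is bounded on bounded intervals. Define $\kappa \in (0, 1)$ and $\tau$ by
\begin{equation}
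	\frac{1 + 2 \kappa}{1 - \kappa} = \min \{ \theta, \sigma \},
	\quad
	\tau = 1 + 2 \kappa.
	\label{3.2}
\end{equation}
In the rest of this section, $c$ stands for positive constants determined by $n$, $p$, $\alpha$, $\theta$, $\sigma$, $C_1$, and $C_2$. The next lemma is the counterpart of~\cite[Lemma~3.6]{K15}.

\begin{lemma}\label{l3.3}
Let $r_1 > r_0$ and $r_2 = \tau^N r_1$, where $N$ is a positive integer. If $0 < t_1 \le M (r_1)$, $M (r_2) \le t_2$, and $\theta t_1 \le t_2$, then
$$
	F (t_1, t_2) \ge c \int_{r_1}^{r_2} \Phi (\xi) \, d\xi.
$$
\end{lemma}

\begin{proof}
Denote the integral on the right by $T$. We may suppose that $T > 0$. Set
$$
	H (t)
	=
	\int_{t_1}^t
	\left(
		g_\theta^{- 1 / \alpha} (s) + T^{1 / p} (g_\theta (s) s)^{- 1 / p}
	\right)
	ds,
	\quad t > 0.
$$
By Young's inequality, it is enough to prove that $H (t_2) \ge \varepsilon T$ for some $\varepsilon > 0$ with the same dependence as $c$. We fix $\varepsilon$ below and assume, for a contradiction, that $H (t_2) < \varepsilon T$.

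For $t \in [t_1, t_2]$, let
$$
	\gamma = \min_{[t - \kappa t, t + \kappa t]} g,
	\quad
	\mu = \gamma^{- 1 / \alpha} + T^{1 / p} (2 \gamma t)^{- 1 / p}.
$$
By~\eqref{3.2}, we have $g_\theta \le \gamma$, and therefore $H' \ge \mu$, on $(t - \kappa t, t + \kappa t)$. Since $t_2 \ge \theta t_1$, at least one half of this interval lies in $[t_1, t_2]$. Consequently,
\begin{equation}
	\kappa t \mu \le H (t_2) < \varepsilon T.
	\label{3.3}
\end{equation}

Let $R = \tau^i r_1$ with $0 \le i < N$. We claim that
\begin{equation}
	H (M (\tau R)) - H (M (R)) \ge \varepsilon a,
	\quad \mbox{where }
	a = \int_R^{\tau R} \Phi (\xi) \, d\xi.
	\label{3.4}
\end{equation}
Summation over $i$ will then give $H (t_2) \ge \varepsilon T$, the required contradiction.

Only the case $a > 0$ needs proof. Put $\ell = \kappa R$, so that $\tau R = R + 2 \ell$, and choose $\xi \in (R, \tau R)$ with $\Phi (\xi) \ge a / (2 \ell)$. Write $Q = q_\sigma (\xi)$ and $\beta = b_\sigma (\xi)$. Then~\eqref{3.1} gives $Q > 0$ and
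\begin{equation}
	a^{p - 1} \ell^{- p} \le c Q,
	\quad
	\beta (a / \ell)^\alpha \le c Q.
	\label{3.5}
\end{equation}
Moreover, $q \ge Q$ and $b \le \beta$ almost everywhere in $\Omega_{R - \ell, R + 2 \ell}$, because this set lies in $\Omega_{\xi / \sigma, \sigma \xi}$ by~\eqref{3.2}.

Given $r \in [R, R + \ell]$, take $t = M (r)$, the corresponding $\gamma$ and $\mu$, and
$$
	d = \frac{a}{T} \, \kappa t,
	\quad
	\rho = \frac{\kappa t \mu}{\varepsilon T} \, \ell.
$$
Then $d \le \kappa t$, $\rho < \ell$ by~\eqref{3.3}, and $d / \rho = \varepsilon a / (\mu \ell)$. Using $\mu^p \ge T / (2 \gamma t)$, $\mu^\alpha \ge 1 / \gamma$, and~\eqref{3.5}, we find that
$$
	\frac{d^{p - 1}}{\rho^p}
	=
	\left( \frac{\varepsilon a}{\mu \ell} \right)^p \frac{T}{\kappa t a}
	\le
	c \varepsilon^p Q \gamma,
	\quad
	\beta \frac{d^\alpha}{\rho^\alpha}
	=
	\beta \left( \frac{\varepsilon a}{\mu \ell} \right)^\alpha
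	\le
	c \varepsilon^\alpha Q \gamma.
$$
Fix $\varepsilon$ so small that $C c (\varepsilon^p + \varepsilon^\alpha) < 1$, with $C$ from Lemma~\ref{l3.2}. The conclusion of that lemma is then false, since its left-hand side is at least $Q \gamma$. Hence $M (r + \rho) > t + d$, and so
\begin{equation}
	H (M (r + \rho)) - H (M (r)) \ge \mu d = \varepsilon a \rho / \ell.
	\label{3.6}
\end{equation}

Start at $r = R$ and repeat the step $r \mapsto r + \rho$. The lengths $\rho$ are bounded away from zero, as $g$ is bounded on compact sets. After finitely many steps we therefore reach a point of $(R + \ell, R + 2 \ell)$. The steps have total length greater than $\ell$, so adding the inequalities~\eqref{3.6} yields~\eqref{3.4}.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{t2.1}$ and~$\ref{t2.3}$]
Let $u \not\equiv 0$. By Lemma~\ref{l3.1}, $M (r) > 0$ for all large $r$. Apply Lemma~\ref{l3.3} with $r_1 = r$, $t_1 = M (r)$, and $t_2 = \theta M (r_2)$, and let $N \to \infty$. This gives
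$$
	F_0 (M (r)) \ge c \int_r^\infty \Phi (\xi) \, d\xi.
$$
Under~\eqref{2.1} the left-hand side is finite, so~\eqref{2.2} cannot hold. This proves Theorem~\ref{t2.1}. Since $F_0$ is continuous and decreases strictly to zero, the same inequality proves Theorem~\ref{t2.3}, which is trivial for $u \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t2.2}$]
If $M$ were bounded, we could let $N \to \infty$ in Lemma~\ref{l3.3} with $r_1$, $t_1$, and $t_2$ fixed, contrary to~\eqref{2.2}. Thus $M (r_*) \ge \theta$ for some $r_* > r_0$. Every $r \ge \tau r_*$ has the form $\tau^N r_1$ with $N \ge 1$ and $r_* \le r_1 < \tau r_*$. Lemma~\ref{l3.3} with $t_1 = 1$ and $t_2 = M (r)$, together with~\eqref{2.2}, shows that
$$
	F_\infty (M (r))
	\ge
	c \int_{\tau r_*}^r \Phi (\xi) \, d\xi
	\ge
	\frac{c}{2} \int_{r_0}^r \Phi (\xi) \, d\xi
$$
for large $r$. Finally, $F_\infty$ is an increasing bijection of $[1, \infty)$ onto $[0, \infty)$.
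\end{proof}

\section{Proof of Lemmas~\ref{l3.1} and~\ref{l3.2}}\label{s4}

In this section, $c$ stands for positive constants determined by $n$, $p$, $\alpha$, $C_1$, and $C_2$. The Sobolev inequality $\| v \|_{L_{n / (n - 1)}} \le c \| D v \|_{L_1}$ for $v \in W_1^1 ({\mathbb R}^n)$ (see~\cite[Theorem~7.10]{GT}) and H\"older's inequality imply that
\begin{equation}
	\int_E |v| \, dx \le c (\mes E)^{1 / n} \int_{{\mathbb R}^n} |D v| \, dx
	\label{4.1}
\end{equation}
for every set $E$ of finite measure.

The boundary condition has two standard consequences. First, $u \in W_p^1 (B_r)$ for all $r$, and the trace of $u$ vanishes almost everywhere on $S_r \setminus \Omega$. Second, \eqref{1.2} holds for every $\varphi \in W_p^1 ({\mathbb R}^n)$ with bounded support such that $0 \le \varphi \le K u$ for some constant $K$. To check the latter, take $0 \le \chi \in C_0^\infty ({\mathbb R}^n)$ equal to $K$ on the support of $\varphi$, and $v_j \in C_0^\infty (\Omega)$ tending to $\chi u$ in $W_p^1$ and almost everywhere. The functions $\min \{ \varphi, (v_j)_+ \}$ have compact support in $\Omega$, so they are admissible by mollification. They tend to $\varphi$ in $W_p^1$ and boundedly almost everywhere, which allows us to pass to the limit in~\eqref{1.2}.

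\begin{proof}[Proof of Lemma~$\ref{l3.1}$]
Let $m = \esssup\nolimits_{B_r} u$ and $\beta = \esssup\nolimits_{B_r \cap \Omega} b$. Clearly, $M (r) \le m$. Suppose that $M (r) < k < m$. Define $w = (u - k)_+$ in $B_r$ and $w = 0$ elsewhere. Then $w \in W_p^1 ({\mathbb R}^n)$, $w \not\equiv 0$, and $D w = 0$ almost everywhere outside $E = \{ x \in B_r : k < u (x) < m \}$. Taking $\varphi = w$ in~\eqref{1.2} and using $|D w|^\alpha \le |D w|^p + |D w|^{p - 1}$, we get
$$
	C_1 \| D w \|_{L_p}^p
	\le
	\beta (m - k) \| D w \|_{L_p}^p
	+
	\beta \| D w \|_{L_p}^{p - 1} \| w \|_{L_p (E)}.
$$
Inequality~\eqref{4.1} for $v = w^p$ and H\"older's inequality give
$\| w \|_{L_p (E)} \le c (\mes E)^{1 / n} \| D w \|_{L_p}$.
Hence $C_1 \le \beta (m - k) + c \beta (\mes E)^{1 / n}$. This is impossible, because the right-hand side tends to zero as $k$ increases to $m$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{l3.2}$]
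Denote the left-hand side of the desired inequality by $h$, and the essential supremum of $b$ occurring in it by $\beta$. There is a point $z \in S_r$ such that the essential supremum of $u$ over every ball centered at $z$ is at least $t$. Otherwise, by compactness, $u$ would be bounded by a number less than $M (r)$ in a neighborhood of $S_r$. Set
$$
	L = 2 d / \rho,
	\quad
	\psi (x) = t - d + L |x - z|,
	\quad
	w = (\min \{ u, t + d \} - \psi)_+.
$$
The function $w \in W_p^1 ({\mathbb R}^n)$ vanishes outside $B_\rho^z$. In this ball, $u \le t + d$ by Lemma~\ref{l3.1}, and so $w = (u - \psi)_+$. Also, $w \le u$ and $d \le \esssup w \le 2 d$. For $0 \le k < d$, let
$$
	E_k = \{ x : w (x) > k \},
	\quad
	y (k) = \int_{E_k} (w - k) \, dx.
$$
The function $y$ is positive and Lipschitz, and $y' (k) = - \mes E_k$ for almost all $k$.

Write $P = |D u|^p + L^p$ and $\lambda = 2 \beta L^{\alpha - p} / C_1$. Almost everywhere in $E_k$, we have $q g (u) \ge h$ and
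\begin{gather*}
	A (x, D u) D w
	\ge
	C_1 |D u|^p - C_2 L |D u|^{p - 1}
	\ge
	\frac{C_1}{2} P - C_3 L^p,
	\\
	b |D u|^\alpha \le \beta L^{\alpha - p} P = \frac{C_1}{2} \lambda P,
	\qquad
	|D w| \le |D u| + L \le 2 L^{1 - p} P,
\end{gather*}
where the constant $C_3 = C_3 (p, C_1, C_2) > 0$ comes from Young's inequality. In~\eqref{1.2}, take
$$
	\varphi = \int_0^{(w - k)_+} e^{\lambda s} \, ds.
$$
This function vanishes outside $E_k$, satisfies $(w - k)_+ \le \varphi \le e^{2 \lambda d} u$, and has gradient $(1 + \lambda \varphi) D w$ in $E_k$. The terms containing $\lambda P \varphi$ cancel, and we are left with
\begin{equation}
	\frac{C_1}{2} \int_{E_k} P \, dx + h_0 \int_{E_k} \varphi \, dx
	\le
	C_3 L^p \mes E_k,
	\quad
	h_0 = h - \frac{2 C_3}{C_1} \beta L^\alpha.
	\label{4.2}
\end{equation}
It suffices to show that $h_0 \le c d^{p - 1} \rho^{- p}$, so we may suppose that $h_0 > 0$. Then~\eqref{4.2}, along with~\eqref{4.1} for $v = (w - k)_+$, gives
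$$
	h_0 y (k) \le c L^p \mes E_k,
	\quad
	y (k) \le c (\mes E_k)^{1 / n} \int_{E_k} |D w| \, dx \le c L (\mes E_k)^{1 + 1 / n}.
$$
The product of these estimates is $h_0 y^2 \le c L^{p + 1} (- y')^{2 + 1 / n}$, that is,
$$
	- \bigl( y^{1 / (2 n + 1)} \bigr)'
	\ge
	c \, (h_0 L^{- p - 1})^{n / (2 n + 1)}
$$
almost everywhere in $(0, d)$. Integration over this interval yields
$$
	y (0) \ge c \, d^{2 n + 1} (h_0 L^{- p - 1})^n.
$$
On the other hand, $y (0) \le 2 d \mes B_\rho^z$. Therefore $h_0 \le c L^{p + 1} \rho d^{- 2}$, which is the required bound since $L = 2 d / \rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP}
L.~Boccardo, F.~Murat, J.-P.~Puel,
Existence of bounded solutions for non linear elliptic unilateral problems,
Ann. Mat. Pura Appl. 152 (1988) 183--196.

\bibitem{CCV}
L.~Caffarelli, C.H.~Chan, A.~Vasseur,
Regularity theory for parabolic nonlinear integral operators,
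J. Amer. Math. Soc. 24 (2011) 849--869.

\bibitem{FPR}
R.~Filippucci, P.~Pucci, M.~Rigoli,
On entire solutions of degenerate elliptic differential inequalities with nonlinear gradient terms,
J. Math. Anal. Appl. 356 (2009) 689--697.

\bibitem{GT}
D.~Gilbarg, N.S.~Trudinger,
Elliptic partial differential equations of second order,
2nd ed., Springer, Berlin, 1983.

\bibitem{HS}
P.~Hartman, G.~Stampacchia,
On some non-linear elliptic differential-functional equations,
Acta Math. 115 (1966) 271--310.

\bibitem{Julin}
V.~Julin,
Generalized Harnack inequality for semilinear elliptic equations,
arXiv:1504.06061.

\bibitem{Keller}
J.B.~Keller,
On solutions of $\Delta u = f (u)$,
Comm. Pure Appl. Math. 10 (1957) 503--510.

\bibitem{KL}
V.A.~Kondratiev, E.M.~Landis,
Qualitative properties of the solutions of a second-order nonlinear equation,
Mat. Sb. 135 (1988) 346--360.

\bibitem{K13}
A.A.~Kon'kov,
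On solutions of quasilinear elliptic inequalities containing terms with lower-order derivatives,
arXiv:1212.6603.

\bibitem{K15}
A.A.~Kon'kov,
On properties of solutions of quasilinear second-order elliptic inequalities,
Nonlinear Anal. 123--124 (2015) 89--114; arXiv:1405.4410.
Statement numbers refer to the arXiv text.

\bibitem{LU}
O.A.~Ladyzhenskaya, N.N.~Ural'tseva,
Linear and quasilinear elliptic equations,
Academic Press, New York--London, 1968.

\bibitem{MP}
E.~Mitidieri, S.I.~Pohozaev,
A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities,
Proc. Steklov Inst. Math. 234 (2001).

\bibitem{Osserman}
R.~Osserman,
On the inequality $\Delta u \ge f (u)$,
Pacific J. Math. 7 (1957) 1641--1647.

\bibitem{SS}
B.~Sirakov, A.~Sobral,
Keller--Osserman and Harnack type results for nonlinear elliptic PDE with unbounded ingredients,
arXiv:2510.23834.

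\end{thebibliography}

\end{document}
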